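\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Zt}{\widetilde{Z}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
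\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Uncomputability of cycle class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce Hilbert's tenth problem over $\Q$ to the problem of computing the rank of the group of cycles modulo numerical equivalence on a possibly singular projective variety over $\overline{\Q(t)}$. By the recent negative solution of the first problem, no algorithm computes this rank. This is so already for Weil divisors on threefolds, and also for normal rational local complete intersections of dimension~$7$. The same results hold over $\overline{\F_p(s,t)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X$ be a projective variety over an algebraically closed field. The $i$-dimensional cycles on $X$ modulo numerical equivalence form a free abelian group $\Num_i X$ of finite rank (Section~\ref{S:notation} recalls the definition).

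For smooth $X$, Poonen, Testa, and van Luijk gave an algorithm for this rank \cite{PTvL}. It depends on the Tate conjecture and on the agreement of numerical and homological equivalence. It obtains lower bounds by listing cycles and upper bounds from \'etale cohomology, and the conjectures guarantee that the bounds meet.

Is there an algorithm for every projective $X$? The lower bounds are still available. A singular variety is assembled from finitely many smooth ones, so one might hope that suitable conjectures about smooth varieties would again supply the upper bounds.

We show that there is no such algorithm. Let $\Omega$ be an algebraic closure of $\Q(t)$, or of $\F_p(s,t)$ for a prime $p$. No algorithm computes $\rk\Num_2 X$ for reduced projective threefolds $X$ over $\Omega$, and no algorithm decides whether a Weil divisor on such a threefold is numerically trivial (Theorem~\ref{T:threefold}). The components of the normalizations of our threefolds are blow-ups of $\PP^3$ at points and products of $\PP^1$ with birationally ruled surfaces, so the difficulty lies entirely in the gluing. Mild singularities do not help: the ranks of the groups $\Num_i X$ remain uncomputable for normal rational local complete intersections of dimension~$7$ (Theorem~\ref{T:normal}). In characteristic~$0$ these can be taken to have canonical singularities (Remark~\ref{R:canonical}).

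What we prove directly is that any of these algorithms would decide whether a polynomial equation has a solution in $\Q$. That problem was shown to be undecidable in the recent preprint \cite{OAI}, which we use for nothing else. We do not settle whether the conjectures can be removed from \cite{PTvL} for smooth $X$.

The proof has three steps. First, a polynomial $P$ determines line bundles $\LL_1,\ldots,\LL_r$ of degree~$0$ on a curve $C$. They depend on a parameter, and they become linearly dependent at some value of the parameter only if $P$ has a rational zero. We construct an element of $K_1(C)$ that lies in the subgroup generated by the products of the $\LL_j$ with constants if and only if $P$ has a rational zero (Theorem~\ref{T:membership}). Second, a cycle of ruled surfaces over $C$ turns this condition into the vanishing of the class of a zero-cycle (Proposition~\ref{P:surface}). Third, gluing two rational varieties along this surface turns that vanishing into the existence of a vector bundle with new Chern classes.

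\section{Previous work}\label{S:previous}

The following results are the closest to ours.
\begin{itemize}
\item The algorithm of \cite{PTvL} also requires the computability of \'etale cohomology with finite coefficients, which Madore and Orgogozo proved \cite{MO}. Simpson had shown that the Hodge conjecture makes it decidable whether a given rational class is algebraic \cite{Sim}. There are algorithms for K3 surfaces in \cite{Cha} and \cite{HKT}, and for Picard schemes in \cite{KV}.
\item First Chern classes on singular varieties have cohomological descriptions. Over $\C$ these are due to Biswas and Srinivas for normal varieties \cite{BS}, and to Barbieri-Viale, Rosenschon, and Srinivas for seminormal ones \cite{BRS}. Over finite fields they are due to Shuddhodan and Srinivas \cite{SS}.
\item Bloch showed that Hodge classes on a singular threefold need not be combinations of Chern classes \cite[Appendix~A]{Jan}. He glued two copies of a blow-up of $\PP^3$ along a surface, so that the obstruction is a zero-cycle on the surface. Our third step is an adaptation of his construction. Further examples are discussed in \cite{ACK}. These examples exclude particular descriptions of the space of Chern classes, but they leave open whether it can be computed.
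\item Goncharov and Levin described $K_1$ of an elliptic curve by means of theta functions \cite{GL}. The identity \eqref{E:GL} below is a form of the compatibility with the tame symbol in \cite[\S3.1]{GL}. We include a proof in the normalization that we need.
\item Undecidable problems in algebraic geometry are surveyed in \cite{Poo}. They typically ask for the existence of a point or a map. In a different setting, that of Bogomolov multipliers of groups, Moravec has related the rank of an abelian group to the existence of rational points \cite{Mor}.
\end{itemize}

\section{Notation}\label{S:notation}

For an abelian group $A$, put $A_\Q=A\otimes\Q$. Let $k$ be an algebraic closure of $\Q$ or of $\F_p(s)$, and let $\Omega$ be an algebraic closure of $k(t)$. A \defi{variety} is a reduced quasi-projective scheme, possibly reducible; the ground field is $\Omega$ unless another is named. As in \cite{PTvL}, \defi{nice} means smooth, projective, and integral. We abbreviate ``local complete intersection'' to \defi{lci}.

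Let $X$ be a projective variety. An $i$-cycle $\sigma$ on $X$ is \defi{numerically trivial} if $\deg(Q\cap\sigma)=0$ for every polynomial $Q$ of weight $i$ in Chern classes of vector bundles on $X$. The group of $i$-cycles modulo numerically trivial ones is $\Num_iX$ \cite[Definition~19.1]{Ful}. If $X$ is nice of dimension $d$, this is the group $\Num^{d-i}X$ of \cite{PTvL}.

Let $K_0(X)$ be the Grothendieck group of vector bundles. Call $\alpha\in K_0(X)_\Q$ \defi{numerically trivial} if the Euler characteristic of $\alpha\otimes\mathscr{F}$ is $0$ for every coherent sheaf $\mathscr{F}$. Such classes form an ideal, and we write $\Kbar(X)$ for the quotient. By the projection formula, numerical triviality is preserved by pullback along any morphism of projective varieties, and by pushforward along lci morphisms.

The Adams operation $\psi^l$ multiplies $\ch_i$ by $l^i$, so each $\ch_i(\alpha)$ is the Chern character of a rational combination of the $\psi^l\alpha$. Since $\ch$ is multiplicative,
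\begin{equation}\label{E:adams}
\text{every polynomial in Chern classes on $X$ equals $\ch(\alpha)$ for some $\alpha\in K_0(X)_\Q$,}
\end{equation}
where terms of weight greater than $\dim X$ are ignored. Combining this with the Riemann--Roch theorem for singular varieties \cite[Corollaries~18.3.1 and~18.3.2]{Ful} gives, for connected $X$,
\begin{equation}\label{E:RR}
\dim\Kbar(X)=\sum_i\rk\Num_iX .
\end{equation}

\section{A linear algebra lemma}\label{S:linear}

\begin{setup}\label{Setup}
Let $P\in\Z[x_1,\ldots,x_{n-2}]$ be nonconstant, and let $d=\max(\deg P,2)$. Let $S_e$ be the space of forms of degree $e$ in $S=\Q[x_0,\ldots,x_n]$. Let $I\subset S$ be the ideal generated by
\[
x_{n-1}^{\deg P}\,P(x_1/x_{n-1},\ldots,x_{n-2}/x_{n-1})
\quad\text{and}\quad
x_0x_{n-1}-x_0^2-x_n^2 .
\]
Let $\Lambda\subseteq S_d^\vee$ be the annihilator of $I\cap S_d$. Let $\eta\colon S\to\Q$ send $h$ to the real part of $h(1,0,\ldots,0,\sqrt{-1})$. Let $L=\Z^{n+1}$, and let $L^+=\{\chi\in L:\chi_0>0\}$.
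\end{setup}

Write $\ev_\chi$ for evaluation at $\chi\in\Q^{n+1}$. For $h\in S_2$ and $\varphi\in S_{d+2}^\vee$, define $h\varphi\in S_d^\vee$ by $(h\varphi)(g)=\varphi(hg)$. The letter $\mu$ will always range over the monomials of degree $d-1$. For $\lambda\in S_d^\vee$, put
\[
a_\mu(\lambda)=\bigl(\lambda(x_0\mu),\ldots,\lambda(x_n\mu)\bigr)\in\Q^{n+1}.
\]
Thus $a_\mu(\ev_\chi)=\mu(\chi)\chi$.

\begin{lemma}\label{L:linear}
Assume Setup~\ref{Setup}.
\begin{enumerate}[\upshape (a)]
\item\label{I:lin a} We have $h\eta\in\Lambda$ for all $h\in S_2$, and $x_0^2\eta\ne0$.
\item\label{I:lin b} If $P$ has a rational zero, then $\eta|_{S_{d+2}}$ is a rational combination of functionals $\ev_\chi$ with $\chi\in L^+$ and $\ev_\chi|_{S_d}\in\Lambda$.
\item\label{I:lin c} Suppose that $P$ has no rational zero. Let $\lambda\in\Lambda$, and let $v\in\Q^{n+1}$ have $v_0=1$. If $a_\mu(\lambda)\in\Q v$ for all $\mu$, then $\lambda=0$.
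\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item Both generators of $I$ vanish at $(1,0,\ldots,0,\sqrt{-1})$, and $\eta(x_0^{d+2})=1$.
\item Let $P(a)=0$ with $a\in\Q^{n-2}$. The curve $v(y)=(1,(1+y^2)a,1+y^2,y)$ lies in the zero set of $I$, and $v(\sqrt{-1})=(1,0,\ldots,0,\sqrt{-1})$. For $h\in S_{d+2}$, the polynomial $h(v(y))$ has degree at most $2d+4$. Lagrange interpolation, followed by taking real parts, expresses $\eta|_{S_{d+2}}$ as a rational combination of $\ev_{v(0)},\ldots,\ev_{v(2d+4)}$. Now clear denominators in these vectors.
\item We have $\lambda(x_i\mu)=v_i\lambda(x_0\mu)$ for all $i$ and $\mu$. Applying this repeatedly gives $\lambda=\lambda(x_0^d)\ev_v$. If $\lambda\ne0$, then $v$ is a zero of $I$. Hence $v_{n-1}=1+v_n^2\ne0$, and $(v_1,\ldots,v_{n-2})/v_{n-1}$ is a rational zero of $P$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

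\section{Linear equations in $K_1$ of a curve}\label{S:K1}

\subsection{Symbols and residues}

Let $C$ be a nice curve over $\Omega$. Quillen's localization sequence \cite[\S7]{Qui} reads
\begin{equation}\label{E:localization}
K_2(\Omega(C))\longrightarrow\bigoplus_{x\in C(\Omega)}\Omega^\times\longrightarrow K_1(C)\longrightarrow\Omega^\times\longrightarrow0 .
\end{equation}
The first map is given by the tame symbols, and the last surjection is split by the constants. For $\MM=\OO(\sum n_x[x])$ and $c\in\Omega^\times$, put
\[
\langle\MM,c\rangle=(1-[\MM^{-1}])\cdot c\in K_1(C).
\]
This is the image of $(c^{n_x})_x$ in \eqref{E:localization}. The symbol is bilinear, and it commutes with pullback along morphisms of curves. Let $V(C)$ be the image of $\Pic^0C\otimes\Omega^\times$ in $K_1(C)$. The next two lemmas are standard.

\begin{lemma}\label{L:divisible}
The group $V(C)$ is a $\Q$-vector space.
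\end{lemma}

\begin{proof}
The group $\Pic^0C\otimes\Omega^\times$ is a tensor product of divisible groups, hence a $\Q$-vector space. By \eqref{E:localization} and Weil reciprocity, $V(C)$ is its quotient by the image of $K_2(\Omega(C))$. So it suffices to show that $K_2(\Omega(C))$ is divisible. Given $f,g\in\Omega(C)^\times$ and $l\ge1$, Tsen's theorem shows that $g$ is the norm of an element $g'$ of $\Omega(C)(f^{1/l})$. Then $\{f,g\}$ is $l$ times the transfer of $\{f^{1/l},g'\}$.
\end{proof}

In particular, the symbol extends to $(\Pic^0C)_\Q\times\Omega^\times$.

Suppose now that $C=(C_0)_\Omega$ for a nice curve $C_0$ over $k$. A nontrivial valuation $v\colon\Omega^\times\to\Q$ that is trivial on $k$ has residue field $k$. It defines specialization maps $\spe_v$ on points and on Picard groups.

\begin{lemma}\label{L:residue}
There is a homomorphism $\partial_v\colon V(C)\to(\Pic^0C_0)_\Q$ such that $\partial_v\langle\MM,c\rangle=v(c)\spe_v(\MM)$.
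\end{lemma}

\begin{proof}
Let $(c_x)_x$ be the family of tame symbols of $\{f,g\}$. We must show that $\sum v(c_x)[\spe_v x]$ vanishes in $(\Pic C_0)_\Q$. Choose a finite extension of $k(t)$ over which $f$, $g$, and their zeros and poles are defined, and let $R$ be the discrete valuation ring that $v$ defines in it. On the regular two-dimensional scheme $(C_0)_R$, the divisors of the tame symbols of $\{f,g\}$ along all prime divisors add up to zero, because the Gersten complex is a complex. The horizontal divisors contribute a positive multiple of $\sum v(c_x)[\spe_vx]$. The special fiber contributes a principal divisor.
\end{proof}

\subsection{A cubic function}

Assume Setup~\ref{Setup}. Fix an elliptic curve $E$ over $k$, and identify it with $\Pic^0E$ by $a\mapsto\OO([a]-[0])$. The group $E(k)$ has infinite rank \cite[Theorem~10.1]{FJ}, so we may choose $\Z$-independent points $c_1,\ldots,c_n\in E(k)$. For $\chi\in L$ and $b\in E(\Omega)$, put
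\[
\chi(b)=\chi_0b+\chi_1c_1+\cdots+\chi_nc_n .
\]
For $\chi\in\Q^{n+1}$ the same formula defines an element of $E(\Omega)_\Q$. Fix a point $\tau\in E(\Omega)$ outside $E(k)$. Evaluation at $\tau$ identifies $k(E)$ with a subfield of $\Omega$, over which $\Omega$ is algebraic.

\begin{proposition}[cf.~{\cite[\S3.1]{GL}}]\label{P:cubic}
There are a map $W\colon L^+\to k(E)^\times$ and forms $h_b\in S_2$ for $b\in E(k)$, almost all zero, with the following properties.
\begin{enumerate}[\upshape (a)]
\item\label{I:cub a} We have $\sum_bh_b=x_0^2$. If $\chi(b)\ne0$, then $\ord_bW(\chi)=-h_b(\chi)$.
\item\label{I:cub b} The function $F(\chi)=\langle\chi(\tau),W(\chi)\rangle$ on $L^+$ is the restriction of a polynomial map $\Q^{n+1}\to V(E_\Omega)$ of degree at most~$3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=E^{n+1}$, and view each $\chi\in L$ as a homomorphism $A\to E$. Define $j\colon E\to A$ by $j(b)=(b,c_1,\ldots,c_n)$. Let $\mathscr{T}=\OO_E([0])$, with a fixed trivialization of its fiber at $0$. Since $\mathscr{T}$ is symmetric, the theorem of the cube shows that $\phi\mapsto\phi^*\mathscr{T}$ is a quadratic form on the homomorphisms from any abelian variety to $E$, with values in the Picard group.

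Let $\mathcal{G}$ be the group, written additively, of isomorphism classes of triples consisting of a line bundle $\MM$ on $A$, a trivialization of its fiber at $0$, and a nonzero rational section of $j^*\MM$. The map $\mathcal{G}\to\Pic A$ is surjective, with kernel $k(E)^\times$. Taking the divisor of the section gives a homomorphism $\divi$ from $\mathcal{G}$ to the divisors on $E$.

For $\chi\in L^+$, the bundle $\chi^*\mathscr{T}$ and the pullback of the section $1$ of $\mathscr{T}$ define an element $\theta(\chi)\in\mathcal{G}$. By lifting coefficients, choose a quadratic form $\theta_0\colon L\to\mathcal{G}$ that lifts $\chi\mapsto\chi^*\mathscr{T}$. Define $W$ and the $h_b$ by
\[
W(\chi)=\theta(\chi)-\theta_0(\chi),\qquad \divi\theta_0(\chi)=\sum_bh_b(\chi)[b].
\]
\begin{enumerate}[\upshape (a)]
\item The bundle $j^*\chi^*\mathscr{T}$ has degree $\chi_0^2$, and $\divi\theta(\chi)$ is supported on $\{b:\chi(b)=0\}$.
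\item Let $(p_i)$ and $(q_l)$ be finite families in $L$ with all $q_l-p_i$ in $L^+$. Let $n_i$ and $m_l$ be integers with $\sum n_i=\sum m_l=0$ and $\sum n_ip_i=\sum m_lq_l=0$. We claim that
\begin{equation}\label{E:GL}
\sum_{i,l}n_im_lF(q_l-p_i)=0 .
\end{equation}

Let $u\colon A\times E\to E$ be the projection. By quadraticity, $\bigotimes_i(u-p_i)^*\mathscr{T}^{n_i}$ is isomorphic to the pullback from $A$ of $\NN=\bigotimes_ip_i^*\mathscr{T}^{n_i}$. Use the isomorphism that respects the trivializations at $0$. The element $\sum n_i\theta_0(p_i)$ of $\mathcal{G}$ is represented by $\NN$ with a rational section $\kappa$ of $j^*\NN$. Restricted along $j\times\mathrm{id}$, the rational section $\bigotimes_i((u-p_i)^*1)^{n_i}$ becomes $f\kappa$. Here $f$ is a rational function on $E_{k(E)}$ with divisor $\sum n_i[p_i(\tau)]$. Pulling back along the homomorphism $(\mathrm{id},q_l)\colon A\to A\times E$ gives
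\[
\sum_in_i\theta(q_l-p_i)=f(q_l(\tau))+\sum_in_i\theta_0(p_i)
\]
in $\mathcal{G}$. Since $\theta_0$ is quadratic, $\sum_in_i\theta_0(q_l-p_i)=\sum_in_i\theta_0(p_i)$. Subtracting, we get
\[
f(q_l(\tau))=\prod_iW(q_l-p_i)^{n_i}.
\]
The same argument with the homomorphisms $q_l-u$ gives a function $g$ with divisor $\sum m_l[q_l(\tau)]$ such that $g(p_i(\tau))=\prod_lW(q_l-p_i)^{m_l}$. No $p_i(\tau)$ equals any $q_l(\tau)$. Hence the image in $K_1(E_\Omega)$ of the tame symbols of $\{f,g\}$ is, up to sign,
\[
\sum_{i,l}n_im_l\bigl\langle\OO([q_l(\tau)]-[p_i(\tau)]),\,W(q_l-p_i)\bigr\rangle .
\]
This image is $0$ by \eqref{E:localization}, which proves \eqref{E:GL}.

Let $e_1,\ldots,e_4$ be standard basis vectors of $L$, not necessarily distinct, and let $\chi\in L^+$. In the group ring of $L$, take
\[
\sum n_i[p_i]=([-e_1]-1)([-e_2]-1),\qquad \sum m_l[q_l]=[\chi]([e_3]-1)([e_4]-1).
\]
Then \eqref{E:GL} says that all fourth differences of $F$ in the coordinate directions vanish. By Newton's interpolation formula, $F$ is a polynomial of degree at most $3$ on each orthant $\chi+\Z_{\ge0}^{n+1}$. Any two such orthants contain a third, so these polynomials coincide.\qedhere
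\end{enumerate}
\end{proof}

Let $G$ be the homogeneous part of degree $3$ of $F$. For $\chi\in L^+$ we have $6G(\chi)=F(4\chi)-3F(3\chi)+3F(2\chi)-F(\chi)$. Therefore
\begin{equation}\label{E:G}
G(\chi)=\langle\chi(\tau),w(\chi)\rangle,\quad\text{where } w(\chi)^6=\frac{W(4\chi)^4\,W(2\chi)^6}{W(3\chi)^9\,W(\chi)} .
\end{equation}

\subsection{The equation attached to a polynomial}\label{S:equation}

Let $m$ be the number of monomials $\mu$. Let $C_0\subset E^m$ be a nice curve over $k$ obtained by taking successive smooth hyperplane sections, and let $C=(C_0)_\Omega$. Let $\pi_\mu\colon C_0\to E$ be the projections. The Jacobian of $C_0$ surjects onto $E^m$ \cite[proof of Theorem~10.1]{Mil}. Dually, $\sum\pi_\mu^*\colon E^m\to\Pic^0C_0$ has finite kernel.

For $b\in E(\Omega)$, define a linear map
\[
\LL_b\colon S_d^\vee\to(\Pic^0C)_\Q,\qquad \LL_b(\lambda)=\sum_\mu\pi_\mu^*\bigl(a_\mu(\lambda)(b)\bigr).
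\]
Choose a basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$ whose members take integer values on monomials. The formula for $\LL_\tau(\lambda_j)$ then defines an actual line bundle $\LL_j\in\Pic^0C$. Put
\[
\Gamma=\sum_{j=1}^r\langle\LL_j,\Omega^\times\rangle .
\]
This is a $\Q$-subspace of $V(C)$, and it contains $\langle\LL_\tau(\lambda),c\rangle$ for all $\lambda\in\Lambda$ and $c\in\Omega^\times$.

The map $\chi\mapsto\sum_\mu\mu(\chi)\pi_\mu^*G(\chi)$ is a homogeneous polynomial of degree $d+2$. So there is a unique linear map $\Phi\colon S_{d+2}^\vee\to V(C)$ sending $\ev_\chi$ to this sum. By \eqref{E:G},
\begin{equation}\label{E:Phi}
\Phi(\ev_\chi)=\langle\LL_\tau(\ev_\chi),w(\chi)\rangle\qquad\text{for }\chi\in L^+ .
\end{equation}
Put $\zeta=\Phi(\eta)$.

\begin{theorem}\label{T:membership}
We have $\zeta\in\Gamma$ if and only if $P$ has a rational zero.
\end{theorem}

\begin{proof}
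If $P$ has a rational zero, then $\zeta\in\Gamma$ by Lemma~\ref{L:linear}\eqref{I:lin b} and \eqref{E:Phi}.

Suppose that $P$ has no rational zero. We first show that $\LL_b$ is injective on $\Lambda$ for every $b\in E(k)$. If $\LL_b(\lambda)=0$, then every $a_\mu(\lambda)$ lies in the kernel of the map $\Q^{n+1}\to E(k)_\Q$ sending $\chi$ to $\chi(b)$. Because the $c_i$ are independent, this kernel is either zero or spanned by a vector whose $0$th coordinate is $1$. So $\lambda=0$ by Lemma~\ref{L:linear}\eqref{I:lin c}.

Next we find the residues of $\zeta$. Let $v$ be a valuation as in Lemma~\ref{L:residue}. Its restriction to $k(E)$ is $e\ord_b$, where $b=\spe_v\tau$ and $e>0$. By Proposition~\ref{P:cubic}\eqref{I:cub a},
\[
\partial_vF(\chi)=-e\,h_b(\chi)\,\chi(b)
\]
for all $\chi\in L^+$; when $\chi(b)=0$, both sides vanish. The right side is homogeneous of degree $3$, so it also equals $\partial_vG(\chi)$. Hence
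\begin{equation}\label{E:residue of Phi}
\partial_v\Phi(\varphi)=-e\,\LL_b(h_b\varphi)
\end{equation}
holds for $\varphi=\ev_\chi$, and by linearity for all $\varphi\in S_{d+2}^\vee$.

Now assume that $\zeta=\sum_j\langle\LL_j,f_j\rangle$ with $f_j\in\Omega^\times$. Let $B\to E$ be the finite morphism of nice $k$-curves with $k(B)=k(E)(f_1,\ldots,f_r)$. Let $b'\in B(k)$ lie over $b$, with ramification index $e_{b'}$, and extend $\ord_{b'}$ to a valuation $v$ of $\Omega$. Applying $\partial_v$ and using \eqref{E:residue of Phi} gives
\[
\LL_b\Bigl(\sum_j\ord_{b'}(f_j)\lambda_j+e_{b'}h_b\eta\Bigr)=0 .
\]
The argument of $\LL_b$ lies in $\Lambda$ by Lemma~\ref{L:linear}\eqref{I:lin a}, so it is zero. Sum over all $b'\in B(k)$. Principal divisors have degree~$0$ and $\sum h_b=x_0^2$, so we obtain
\[
[k(B):k(E)]\,x_0^2\eta=0 .
\]
This contradicts Lemma~\ref{L:linear}\eqref{I:lin a}.
\end{proof}

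\section{Vector bundles under gluing and blowing up}\label{S:gluing}

\begin{setup}\label{Setup gluing}
Let $X_1$ and $X_2$ be projective varieties, let $T\subseteq X_1$ be a closed subvariety, and let $g\colon T\to X_2$ be a finite morphism. Let $\HH_1$ and $\HH_2$ be ample line bundles on $X_1$ and $X_2$, with an isomorphism $\HH_1|_T\simeq g^*\HH_2$. Let $X$ be the pushout of $X_1\leftarrow T\to X_2$.
\end{setup}

By \cite[Th\'eor\`eme~5.4 and Proposition~5.6]{Fer}, $X$ is a scheme of finite type, $X_1\sqcup X_2\to X$ is finite and surjective, and there is an exact sequence
\begin{equation}\label{E:pushout}
0\to\OO_X\to\OO_{X_1}\oplus\OO_{X_2}\to\OO_T\to0 .
\end{equation}
The bundles $\HH_1$ and $\HH_2$ patch to a line bundle $\HH$ on $X$ \cite[Th\'eor\`eme~2.2]{Fer}. It is ample because its pullback to $X_1\sqcup X_2$ is. Thus $X$ is a projective variety.

Write $K(-)$ for the nonconnective $K$-theory spectrum, and let $\mathbf{K}$ be the homotopy fiber product of $K(X_1)\to K(T)\leftarrow K(X_2)$. There is an exact sequence
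\begin{equation}\label{E:MV}
K_1(X_1)\oplus K_1(X_2)\to K_1(T)\to\pi_0\mathbf{K}\to K_0(X_1)\oplus K_0(X_2)\to K_0(T).
\end{equation}

\begin{lemma}\label{L:gluing}
Assume Setup~\ref{Setup gluing}.
\begin{enumerate}[\upshape (a)]
\item\label{I:glue a} If $\dim T\le1$ and $g$ is unramified, then $K_0(X)\to\pi_0\mathbf{K}$ is an isomorphism.
\item\label{I:glue b} Suppose that $\dim T\le2$ and that the ramification locus of $g$ has dimension at most~$1$. Then any two classes in $K_0(X_1)$ and $K_0(X_2)$ with the same pullback to $T$ come from one class in $K_0(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the homotopy fiber $\mathbf{B}(U)$ of the map $K\to\mathbf{K}$ over each open set $U\subseteq X$. Let $\mathscr{B}_q$ be the sheaf associated with $\pi_q\mathbf{B}$. It is supported on the image of $T$. Zariski descent \cite[Theorem~10.3]{TT} gives a convergent spectral sequence
\[
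H^i(X,\mathscr{B}_q)\Longrightarrow\pi_{q-i}\mathbf{B}(X).
\]
Let $U$ be affine with ring $R$, and let $R'$ be the ring of its preimage in $X_1$. By \eqref{E:pushout}, the ideal $J\subseteq R'$ of $T$ is also an ideal of $R$, and $\pi_q\mathbf{B}(U)$ is the birelative group $K_q(R,R',J)$. This group vanishes for $q\le0$, by the excision theorems of Bass and Milnor. By the theorem of Geller and Weibel \cite{GW},
\[
K_1(R,R',J)\simeq J/J^2\otimes_{R'/J}\Omega^1_{(R'/J)/(R/J)} .
\]
So $\mathscr{B}_1$ is supported on the image of the ramification locus of $g$.

The cohomology of a sheaf vanishes above the dimension of a closed set containing its support. In case (a), this gives $\pi_0\mathbf{B}(X)=\pi_{-1}\mathbf{B}(X)=0$. In case (b), it gives $\pi_{-1}\mathbf{B}(X)=0$, so $K_0(X)\to\pi_0\mathbf{K}$ is surjective, and \eqref{E:MV} finishes the proof.
\end{proof}

\begin{lemma}\label{L:blowup}
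Let $Y$ be a projective variety, and let $T\subset Y$ be a closed subvariety that is regularly embedded of codimension $c\ge2$. Let $\pi\colon Y'\to Y$ be the blow-up along $T$, with exceptional divisor $D$.
\begin{enumerate}[\upshape (a)]
\item\label{I:bl a} We have $\pi_*\pi^*=\mathrm{id}$ on $K_0(Y)$, and $\pi^*$ maps $\ker(K_0(Y)\to K_0(T))$ onto $\ker(K_0(Y')\to K_0(D))$.
\item\label{I:bl b} We have $\dim\Kbar(Y')=\dim\Kbar(Y)+(c-1)\dim\Kbar(T)$.
\item\label{I:bl c} If $Y$ is integral, normal, and lci, then so is $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\colon D\to Y'$ be the inclusion, and let $q\colon D\to T$ be the projection, a $\PP^{c-1}$-bundle. By Thomason's blow-up formula \cite[Th\'eor\`eme~2.1]{Tho}, each $\alpha\in K_0(Y')$ is uniquely of the form
\[
\alpha=\pi^*\alpha_0+\sum_{l=1}^{c-1}i_*\bigl(q^*\alpha_l\cdot[\OO(-l)]\bigr)
\]
with $\alpha_0\in K_0(Y)$ and $\alpha_l\in K_0(T)$. Here $\alpha_0=\pi_*\alpha$. Restricting to $D$ gives
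\[
\alpha|_D=q^*(\alpha_0|_T)+\sum_{l=1}^{c-1}q^*\alpha_l\cdot\bigl([\OO(-l)]-[\OO(1-l)]\bigr).
\]
So the coordinates of $\alpha|_D$ in the $K_0(T)$-basis $[\OO],[\OO(-1)],\ldots,[\OO(1-c)]$ of $K_0(D)$ are
\[
\alpha_0|_T-\alpha_1,\quad\alpha_1-\alpha_2,\quad\ldots,\quad\alpha_{c-1}.
\]
\begin{enumerate}[\upshape (a)]
\item These coordinates all vanish if and only if $\alpha_1=\cdots=\alpha_{c-1}=0$ and $\alpha_0|_T=0$.
\item The coordinates are recovered from the classes $q_*(\alpha|_D\cdot[\OO(l)])$, for $0\le l<c$, by a unipotent triangular system over $K_0(T)$. Hence $\alpha$ is numerically trivial if and only if $\alpha_0,\ldots,\alpha_{c-1}$ all are.
\item The morphism $\pi$ is lci, so $Y'$ is integral and lci. It is normal off $D$. It is regular at the generic points of $D$, since $D$ is a reduced Cartier divisor. Apply Serre's criterion.\qedhere
\end{enumerate}
\end{proof}

\section{Effectivity and Hilbert's tenth problem}\label{S:effective}

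\subsection{Input to the algorithms}

The field $\Omega$ is computable. A projective variety is given by homogeneous equations, a coherent sheaf by a presentation of a graded module, and a cycle by a list of integral subvarieties with multiplicities. These data lie over a finitely generated field, so they are inputs of the kind used in \cite{PTvL}.

Gr\"obner bases compute images, blow-ups, singular loci, and coherent cohomology, and Fitting ideals detect local freeness. In particular, we can list all cycles, coherent sheaves, and vector bundles on a given variety. We can also compute the numbers $\deg(Q\cap\sigma)$: on a flag bundle they become intersection numbers of line bundles, which are read off from Euler characteristics.

\begin{lemma}\label{L:effective}\hfill
\begin{enumerate}[\upshape (a)]
\item\label{I:eff a} From $P$ one can compute data $C,\LL_1,\ldots,\LL_r,\zeta$ as in Section~\ref{S:equation}, with $\zeta$ written as a finite sum of symbols.
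\item\label{I:eff b} From the data of Setup~\ref{Setup gluing} one can compute $X$ and the morphism $X_1\sqcup X_2\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item To find the $c_i$, list $n$-tuples in $E(k)$ and approximate their N\'eron--Tate regulators in parallel, until one is seen to be positive. To compute $W(\chi)$, search for an isomorphism between the line bundles underlying $\theta(\chi)$ and $\theta_0(\chi)$, scale it to respect the trivializations at $0$, and divide the two sections. The curve $C_0$ is found by trying hyperplanes. The functionals $\ev_\chi$ with $\chi\in L^+$ span $S_{d+2}^\vee$, so \eqref{E:Phi} expresses $\zeta$ as a rational combination of symbols. By Lemma~\ref{L:divisible}, the coefficients can be absorbed by taking roots in $\Omega^\times$.
\item For $e=1,2,\ldots$, compute $H^0(X,\HH^e)$ from \eqref{E:pushout}. If these sections have no common zero on $X_1\sqcup X_2$, compute the image $X^{(e)}$ of the morphism they define. The map $X\to X^{(e)}$ is finite and surjective, and $X^{(e)}$ is reduced. So the map is an isomorphism if and only if the two Hilbert polynomials agree. We can test this, since \eqref{E:pushout} gives the Hilbert polynomial of $X$. The test succeeds for large $e$.\qedhere
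\end{enumerate}
\end{proof}

\subsection{Hilbert's tenth problem over $\Q$}

\begin{theorem}[\cite{OAI}]\label{T:H10}
No algorithm decides whether a polynomial with integer coefficients, in any number of variables, has a rational zero.
\end{theorem}

\begin{remark}
At present \cite{OAI} is a preprint. The introduction of \cite{PV} reports on its verification, and on later proofs by Glazer and by Burungale of the stronger statement that $\Z$ is Diophantine in $\Q$. We use Theorem~\ref{T:H10} only in the last step of the proofs of Theorems~\ref{T:threefold} and~\ref{T:normal}.
\end{remark}

\section{Undecidability}\label{S:undecidability}

\subsection{Zero-cycles on surfaces}

\begin{proposition}\label{P:surface}
From $P$ one can compute a connected projective surface $Z$ with normal crossings, and a zero-cycle $z=\sum n_i[z_i]$ on its smooth locus, with the following property. The class $[z]=\sum n_i[\OO_{z_i}]\in K_0(Z)$ is zero if $P$ has a rational zero, and has infinite order otherwise.
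\end{proposition}

\begin{proof}
Compute $C,\LL_1,\ldots,\LL_r,\zeta$ by Lemma~\ref{L:effective}\eqref{I:eff a}. Append to the list of the $\LL_j$ the inverse of their product, and some trivial bundles. This does not change $\Gamma$, and lets us assume that $r\ge3$ and $\bigotimes_j\LL_j\simeq\OO$. Indices will be taken modulo $r$.

Let $Z_j\to C$ be the $\PP^1$-bundle obtained by completing the total space of $\LL_j$. Let $\Sigma_j^0$ and $\Sigma_j^\infty$ be its sections at $0$ and $\infty$. The bundle $\OO(\Sigma_j^\infty)$ is trivial on $\Sigma_j^0$ and restricts to $\LL_j^{-1}$ on $\Sigma_j^\infty$. Let $Z$ be obtained by identifying $\Sigma_j^\infty$ with $\Sigma_{j+1}^0$ for every $j$.

This is an instance of Setup~\ref{Setup gluing}, in which $X_1=\bigsqcup Z_j$, the subvariety $T$ is the union of the $2r$ sections, and $X_2$ is $r$ copies of $C$. For the ample bundles, choose $\mathscr{A}_1\in\Pic C$ of positive degree, and put $\mathscr{A}_{j+1}=\mathscr{A}_j\otimes\LL_j^{-1}$. This is consistent modulo $r$. The bundles $\OO(\Sigma_j^\infty)\otimes\mathscr{A}_j$ are ample by Nakai's criterion, and they agree along the identified sections. So we can compute $Z$. Locally on $C$, it is the product of $C$ with a polygon of $r$ lines.

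By Lemma~\ref{L:gluing}\eqref{I:glue a} and \eqref{E:MV}, the cokernel of $K_1(X_1)\oplus K_1(X_2)\to K_1(T)$ injects into $K_0(Z)$. We have $K_1(T)=K_1(C)^{2r}$, and $K_1(Z_j)=K_1(C)\oplus K_1(C)\cdot[\OO(\Sigma_j^\infty)]$. The quotient of $K_1(T)$ by the images of $K_1(X_2)$ and of the first summands is $K_1(C)$, through the map $(\alpha_j^0,\alpha_j^\infty)_j\mapsto\sum(\alpha_j^0-\alpha_j^\infty)$. The second summands map onto
\[
\sum_j(1-[\LL_j^{-1}])K_1(C).
\]
By \eqref{E:localization}, $K_1(C)$ is generated by $\Omega^\times$ and classes supported at points, and the latter are killed by $1-[\LL_j^{-1}]$. So the displayed subgroup is $\Gamma$. Thus the connecting map of \eqref{E:MV}, restricted to the summand of $\Sigma_1^0$, is a $K_0(C)$-linear map
\[
\delta\colon K_1(C)\to K_0(Z)\quad\text{with kernel }\Gamma .
\]
Since $V(C)/\Gamma$ is a $\Q$-vector space, Theorem~\ref{T:membership} shows that $\delta(\zeta)$ is zero if $P$ has a rational zero, and has infinite order otherwise.

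It remains to write $\delta(\zeta)$ as the class of a zero-cycle. For $c\in\Omega^\times$, let $\NN_c$ be the line bundle on $Z$ obtained by patching trivial bundles, using $c$ along $\Sigma_1^0$ and $1$ along the other sections. Its class in $\pi_0\mathbf{K}$ differs from that of $\OO_Z$ by the loop $c$. So $\delta(c)=[\NN_c]-1$, after fixing the sign of $\delta$. For $x\in C(\Omega)$ with fiber $Z_x$, linearity gives
\[
\delta([\OO_x]\cdot c)=[\NN_c|_{Z_x}]-[\OO_{Z_x}].
\]
On the polygon $Z_x$ we have $\NN_c\simeq\OO([y]-[y'])$, where $y$ and $y'$ are nonzero vectors in the fiber of $\LL_1$ at $x$ whose ratio is $c^{\pm1}$, with a sign fixed by the conventions. So the right side is $[\OO_y]-[\OO_{y'}]$. Each symbol in $\zeta$ is an integer combination of classes $[\OO_x]\cdot c$, so we obtain $z$.
\end{proof}

\begin{remark}
On a reduced quasi-projective surface over an algebraically closed field, the Chow group of zero-cycles in the sense of \cite{LW} injects into $K_0$ \cite{Lev}. So $z$ is rationally equivalent to $0$ in that sense if and only if $P$ has a rational zero. We will not need this.
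\end{remark}

The next lemma moves the problem to a variety whose $K$-theory is completely known. If $Y$ is a blow-up of $\PP^N$ at finitely many points, then $\ch\colon K_0(Y)_\Q\to\CH^*(Y)_\Q$ is an isomorphism. These spaces are finite-dimensional, $K_0(Y)_\Q$ is spanned by line bundles, and the intersection pairing is perfect. In particular, $K_0(Y)_\Q=\Kbar(Y)$.

\begin{lemma}\label{L:ambient}
Let $N\in\{3,5\}$. From $P$ one can compute
\begin{itemize}
\item a blow-up $Y$ of $\PP^N$ at finitely many points,
\item a connected projective surface $\Zt$ with normal crossings,
\item a finite, generically unramified morphism $\iota\colon\Zt\to Y$, which is a closed immersion if $N=5$, and
\item a class $\gamma\in K_0(Y)_\Q$ with $\ch(\gamma)\in\CH^2(Y)_\Q$,
\end{itemize}
such that $\iota^*\gamma=0$ in $K_0(\Zt)_\Q$ if and only if $P$ has a rational zero.
\end{lemma}

\begin{proof}
Take $Z$ and $z=\sum n_i[z_i]$ from Proposition~\ref{P:surface}, with the $z_i$ distinct. A general linear projection $\phi\colon Z\to\PP^N$ is finite and generically unramified, and its scheme-theoretic fiber through each $z_i$ is $z_i$ alone. If $N=5$, it is a closed immersion, because the secant variety of $Z$ has dimension at most~$5$ and the union of the embedded tangent spaces has dimension at most~$4$. These conditions can be tested, so we can find $\phi$ by trial.

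Let $\beta\colon\Zt\to Z$ be the blow-up at the $z_i$, with exceptional curves $\varepsilon_i$. Let $Y$ be the blow-up of $\PP^N$ at the $\phi(z_i)$, with exceptional divisors $e_i$. Then $\phi$ lifts to a morphism $\iota$ of the required kind, and $\iota^*e_i=\varepsilon_i$. Put $\gamma=\sum n_i(\log[\OO(e_i)])^2$, so that $\ch(\gamma)=\sum n_ie_i^2$.

In $K_0(\Zt)$, the class $(1-[\OO(-\varepsilon_i)])^2=[\OO_{\varepsilon_i}]-[\OO_{\varepsilon_i}(1)]$ is minus the class of a point of $\varepsilon_i$, and $(1-[\OO(-\varepsilon_i)])^3=0$. Pulling back a Koszul resolution shows that $\beta^*[\OO_{z_i}]=[\OO_{\varepsilon_i}]-[\OO_{\varepsilon_i}(-1)]$, which is the class of a point of $\varepsilon_i$. Hence $\iota^*\gamma=-\beta^*[z]$. Finally, $\beta^*$ is injective by Lemma~\ref{L:blowup}\eqref{I:bl a}.
\end{proof}

\subsection{Weil divisors on threefolds}

\begin{theorem}[Uncomputability of $\Num_2X$]\label{T:threefold}\hfill
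\begin{enumerate}[\upshape (a)]
\item\label{I:three a} No algorithm takes a projective threefold $X$ over $\Omega$ and a $2$-cycle on $X$, and decides whether the cycle is numerically trivial.
\item\label{I:three b} No algorithm takes a projective threefold $X$ over $\Omega$ and returns $\rk\Num_2X$.
\end{enumerate}
\end{theorem}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item Given $P$, apply Lemma~\ref{L:ambient} with $N=3$. In Setup~\ref{Setup gluing}, take
\[
X_1=\Zt\times\PP^1,\qquad T=\Zt\times\{0,\infty\},\qquad X_2=Y\sqcup Y,\qquad g=\iota\sqcup\iota .
\]
For the ample bundles, take one ample $\mathscr{A}$ on both copies of $Y$, and $\iota^*\mathscr{A}\boxtimes\OO(1)$ on $X_1$. The pushout $X$ is a connected projective variety of pure dimension~$3$, and we can compute it by Lemma~\ref{L:effective}\eqref{I:eff b}.

Let $R\subseteq\CH^2(X_2)_\Q$ be the space of pullbacks of polynomials of weight $2$ in Chern classes on $X$. Let $y=(\ch(\gamma),0)\in\CH^2(X_2)_\Q$. We claim that $y\in R$ if and only if $\iota^*\gamma=0$.

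If $\iota^*\gamma=0$, then Lemma~\ref{L:gluing}\eqref{I:glue b} gives a class $\alpha\in K_0(X)_\Q$ that restricts to $0$ on $X_1$ and to $(\gamma,0)$ on $X_2$. Then $y$ is the pullback of $\ch_2(\alpha)$. Conversely, if $y\in R$, then \eqref{E:adams} gives a class $\alpha\in K_0(X)_\Q$ that restricts to $(\gamma,0)$ on $X_2$. Its pullbacks to $\Zt\times\{0\}$ and $\Zt\times\{\infty\}$ are $\iota^*\gamma$ and $0$. They are equal, by the projective bundle formula for $K_0(\Zt\times\PP^1)$. This proves the claim.

A $2$-cycle $\sigma$ on $X_2$ is orthogonal to $R$ if and only if its pushforward to $X$ is numerically trivial. The intersection pairing on $X_2$ is perfect. So $P$ has no rational zero if and only if some $2$-cycle $\sigma$ on $X_2$ with $y\cdot\sigma\ne0$ becomes numerically trivial on $X$. With an algorithm for numerical triviality, we could search for such a $\sigma$ and for a rational zero of $P$ in parallel. Exactly one search would succeed. This contradicts Theorem~\ref{T:H10}.
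\item Suppose that $\rho=\rk\Num_2X$ is known. Search for polynomials $Q_1,\ldots,Q_\rho$ of weight $2$ in Chern classes and $2$-cycles $\sigma_1,\ldots,\sigma_\rho$ such that the matrix $(\deg(Q_i\cap\sigma_j))$ is nonsingular. The $Q_i$ then form a basis of the dual of $(\Num_2X)_\Q$. A $2$-cycle is numerically trivial if and only if all the $Q_i$ vanish on it. So an algorithm for the rank would contradict (a).\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The search in the proof of (b) produces lower bounds for $\rk\Num_2X$ that eventually reach it. Hence no algorithm produces upper bounds that eventually reach it for every $X$. For smooth varieties, the Tate conjecture supplies exactly such bounds in \cite{PTvL}. No true statement can play that role for singular threefolds.
\end{remark}

\subsection{Normal varieties}

\begin{theorem}[Uncomputability for normal varieties]\label{T:normal}
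No algorithm takes an integer $i$ and an integral, normal, rational, lci projective variety $X$ of dimension~$7$ over $\Omega$, and returns $\rk\Num_iX$.
\end{theorem}

\begin{proof}
Given $P$, apply Lemma~\ref{L:ambient} with $N=5$. The surface $\Zt$ is lci, so it is regularly embedded in $Y$. Let $\pi\colon Y'\to Y$ be the blow-up along $\Zt$, with exceptional divisor $D$. Let $\Pi\to Y'$ be the $\PP^1$-bundle obtained by completing the total space of $\OO(D)$. Let $X'\subset\Pi$ be the union of the zero section and the graph of the canonical section of $\OO(D)$. If $u$ is a local equation for $D$ and $w$ is the corresponding fiber coordinate, then $X'$ is the Cartier divisor $w(w-u)=0$. So $X'$ is the pushout of two copies of $Y'$ along $D$.

Let $M=\Pi\times\PP^1$, and let $M'$ be the blow-up of $M$ along $X'\times\{0\}$. Both are rational of dimension~$7$. Both are integral, normal, and lci, by Lemma~\ref{L:blowup}\eqref{I:bl c}. Suppose that there is an algorithm as in the statement. By \eqref{E:RR} and Lemma~\ref{L:blowup}\eqref{I:bl b}, we can then compute
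\[
\dim\Kbar(X')=\dim\Kbar(M')-\dim\Kbar(M).
\]
List vector bundles and coherent sheaves on $X'$ until their matrix of Euler characteristics has this rank. This yields vector bundles whose classes span $\Kbar(X')$.

For $\alpha\in K_0(X')_\Q$, let $\alpha_1$ and $\alpha_2$ be its restrictions to the two copies of $Y'$, and put
\[
\Psi(\alpha)=\pi_*(\alpha_1-\alpha_2)\in K_0(Y)_\Q .
\]
We can compute $\Psi(\alpha)$ from the Euler characteristics of its twists by line bundles. The map $\Psi$ preserves numerical triviality and $K_0(Y)_\Q=\Kbar(Y)$, so $\Psi$ factors through $\Kbar(X')$. Hence we can compute the image of $\Psi$.

We claim that this image is $\ker\iota^*$. Since $\alpha_1-\alpha_2$ vanishes on $D$, Lemma~\ref{L:blowup}\eqref{I:bl a} shows that $\Psi(\alpha)\in\ker\iota^*$. Conversely, let $\xi\in\ker\iota^*$, and let $X''$ be the pushout of two copies of $Y$ along $\Zt$. By Lemma~\ref{L:gluing}\eqref{I:glue b}, some class on $X''$ restricts to $\xi$ and $0$ on the two copies. Its pullback $\alpha$ under the natural map $X'\to X''$ satisfies $\Psi(\alpha)=\pi_*\pi^*\xi=\xi$.

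We can therefore decide whether $\gamma\in\ker\iota^*$, that is, whether $P$ has a rational zero. This contradicts Theorem~\ref{T:H10}.
\end{proof}

\begin{remark}\label{R:canonical}
In characteristic~$0$, the varieties $M$ and $M'$ have rational singularities. Being Gorenstein, they are therefore canonical. Indeed, $Y'$ is \'etale locally either smooth or the product of a plane and a threefold node, which settles the case of $M$. The only new charts of $M'$ are the hypersurfaces $w_1w_2=w(w-u)$ over open sets of $Y'$. Such a chart is the fiber at $a=1$ of the flat family $w_1w_2=w(w-au)$. The fiber at $a=0$ is a product of an open set of $Y'$ with a quadric cone, so it has rational singularities. This property is open in flat families \cite{Elk}, and scaling $(w_1,w_2,w,a)$ moves any point into any neighborhood of the fiber at $0$.
\end{remark}

\begin{remark}\label{R:fields}
The rank of $\Num_iX$ does not change when the algebraically closed ground field is enlarged, because bundles and cycles can be spread out and specialized. So our theorems apply to the geometric cycle class groups of varieties over finite extensions of any finitely generated field that is neither finite nor global. They say nothing about varieties over $\overline{\Q}$, since Theorem~\ref{T:membership} needs the transcendental point $\tau$. Over $\overline{\Q}$, Arapura conjectures that a Hodge-theoretic description of the algebraic classes does survive on singular varieties \cite[Conjecture~8.1]{Ara}.
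\end{remark}

\end{document}
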